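\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pet}{\operatorname{pet}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A short proof of the Pieri rule for Petrie symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} Grinberg expanded the product of a Petrie symmetric function $G(k,m)$ and a Schur function in the Schur basis, and showed that the coefficients are determinants equal to $0$, $1$ or $-1$. We give a short proof of this theorem. The determinant is expanded once by multilinearity. Every nonzero term is $\pm1$, and any two nonzero terms exhibit a linear dependence among the rows. No induction, graph or involution is needed, and the argument also tells which of the three values occurs. We include short proofs of Grinberg's closed formula for the Schur coefficients of $G(k,m)$ and of the identities conjectured by Liu and Polo.

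\textbf{Keywords:} symmetric functions, Schur functions, Petrie matrices, Pieri rules.

\textbf{MSC2020 classification:} 05E05.
\end{abstract}

\tableofcontents

\section*{***}

The two classical Pieri rules say that multiplying a Schur function by $h_m$ or by $e_m$ produces a sum of distinct Schur functions. Between $e_m$ and $h_m$ lie the \emph{Petrie symmetric functions} $G(k,m)$, the homogeneous components of $\prod_i(1+x_i+\cdots+x_i^{k-1})$. The main theorem of Grinberg's paper \cite{Gri} extends the Pieri rules to them: the coefficient of $s_\lambda$ in $G(k,m)s_\mu$ is an explicit determinant $\pet_k(\lambda,\mu)$, and this determinant is always $0$, $1$ or $-1$.

Our proof of this theorem rests on one observation. Each row of the matrix in question is a difference of two vectors of the form $(0,\ldots,0,1,\ldots,1)$. When the determinant is expanded accordingly, all the nonsingular matrices that appear have the same rows up to order, and hence the same sum of rows. If two of them appear, then subtracting these sums shows that the original matrix is singular.

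Section~\ref{sec.not} fixes notation. The results are stated in Section~\ref{sec.thms} and proved in Section~\ref{sec.proofs}; the whole proof of the main theorem is in Subsections~\ref{sub.a} and~\ref{sub.b}. Section~\ref{sec.lp} deduces the Liu--Polo identities. Section~\ref{sec.fin} compares the proof with the earlier ones and notes an extension.

\subsubsection*{Remarks}

\textbf{1.} The theorems of Sections~\ref{sec.thms} and~\ref{sec.lp} are known. The functions $G(k,m)$ go back to Doty and Walker \cite{DW}, and the work closest to ours is the following.

\begin{enumerate}
\item[\textbf{(a)}] Grinberg \cite{Gri} proves the determinantal formula twice, by a skew Cauchy identity and by alternants. Subsection~\ref{sub.a} is his second proof, shortened by the standard device of extracting a single coefficient. For the bound on the determinant he invokes the theorem that Petrie matrices are unimodular \cite{FG,GW}.

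\item[\textbf{(b)}] Fu and Mei \cite{FM} independently treated the case $\mu=\varnothing$, by evaluating Schur polynomials at roots of unity. Cheng, Chou, Eu, Fu and Yao \cite{CCEFY} restated Grinberg's formula for this case in terms of $k$-cores and deduced the Liu--Polo identities from it. Section~\ref{sec.lp} follows their idea of adding one rim hook to a row.

\item[\textbf{(c)}] Jin, Jing and Liu \cite{JJL} gave a description of $\pet_k(\lambda,\mu)$ by ribbon tilings. Wu, Eu, Ku and Shih \cite{WEKS} proved such a description for all skew shapes, using orientations of a graph. The good sets defined below are their good orientations in other notation, and our signed sum \eqref{eq.expand} is equivalent to \cite[Theorem 1.4]{WEKS}.
\end{enumerate}

\textbf{2.} What we contribute is the argument of Subsection~\ref{sub.b}, which replaces both the unimodularity theorem in \textbf{(a)} and the graph theory in \textbf{(c)}. We know of no earlier source for it, although so elementary a remark may well have been made in another setting.

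\textbf{3.} The results of \cite{Gri} on algebraic independence and on Hopf algebra structure are separate from the Pieri rule, and we do not discuss them.

\section{Notations}\label{sec.not}

\begin{itemize}
\item We put $\mathbb N=\{0,1,2,\ldots\}$. The bracket $[\mathcal A]$ is $1$ if the statement $\mathcal A$ holds and $0$ if it does not.

\item $\Par$ is the set of partitions, and $\Par_m$ is the set of those of size $m$. A partition $\lambda$ has size $|\lambda|$, transpose $\lambda^t$, and $\ell(\lambda)$ nonzero parts. We pad partitions with zeros as needed.

\item $m_\lambda$ and $s_\lambda$ are the monomial and Schur symmetric functions in $x_1,x_2,\ldots$. Each symmetric power series has a unique, possibly infinite, expansion in the $s_\lambda$.

\item We work over $\mathbb Z$. The identities then hold over every commutative ring, by base change.
\end{itemize}

We shall use the classical description of Schur polynomials as quotients of alternants \cite[\S I.3]{Mac}. With $\Delta=\det(x_i^{n-j})_{1\le i,j\le n}$, it reads
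\begin{equation}\label{eq.alt}
\Delta\cdot s_\nu(x_1,\ldots,x_n)=
\begin{cases}
\det\bigl(x_i^{\nu_j+n-j}\bigr)_{1\le i,j\le n}, & \text{if }\ell(\nu)\le n;\\
0, & \text{otherwise.}
\end{cases}
\end{equation}

\section{Theorems}\label{sec.thms}

\subsection{Definitions}

Throughout, $k$ is a positive integer and $F(t)=1+t+\cdots+t^{k-1}$.

\begin{definition}\label{def.main}
\textbf{(a)} Put $G(k)=\prod_{i\ge1}F(x_i)$. For $m\in\mathbb N$, the \emph{Petrie symmetric function} $G(k,m)$ is the homogeneous component of $G(k)$ of degree $m$. Equivalently, it is the sum of the $m_\lambda$ with $\lambda\in\Par_m$ and $\lambda_1<k$.

\textbf{(b)} Given $\lambda,\mu\in\Par$, choose a positive integer $n\ge\ell(\lambda),\ell(\mu)$, and put
\[
a_i=\lambda_i+n-i,\qquad b_j=\mu_j+n-j,\qquad
P=\bigl([0\le a_i-b_j<k]\bigr)_{1\le i,j\le n}.
\]
The \emph{$k$-Petrie number} is $\pet_k(\lambda,\mu)=\det P$.
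\end{definition}

We keep the notations $n$, $a_i$, $b_j$ and $P$ from now on. Both $(a_i)$ and $(b_j)$ are strictly decreasing. Subsection~\ref{sub.a} will show that $\det P$ is independent of $n$.

\subsection{The Pieri rule}

The main theorem combines \cite[Theorem 2.17, Corollary 2.18 and Proposition 2.8]{Gri}.

\begin{theorem}\label{thm.main}
Let $\mu\in\Par$.

\textbf{(a)} We have
\[
G(k)\,s_\mu=\sum_{\lambda\in\Par}\pet_k(\lambda,\mu)\,s_\lambda .
\]
Equivalently, for each $m\in\mathbb N$,
\[
G(k,m)\,s_\mu=\sum_{\lambda\in\Par_{m+|\mu|}}\pet_k(\lambda,\mu)\,s_\lambda .
\]

\textbf{(b)} We have $\pet_k(\lambda,\mu)\in\{-1,0,1\}$ for each $\lambda\in\Par$.
\end{theorem}

Taking $\mu=\varnothing$ gives the Schur expansions of $G(k)$ and $G(k,m)$, which are \cite[Theorem 2.9 and Corollary 2.10]{Gri}.

\subsection{Evaluating the Petrie numbers}

The proof of Theorem~\ref{thm.main} \textbf{(b)} also determines the value of $\pet_k(\lambda,\mu)$.

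\begin{definition}
A subset $I\subseteq\{1,\ldots,n\}$ is \emph{good} if the numbers $c_i=a_i-k[i\in I]$ satisfy
\begin{equation}\label{eq.good}
c_{\sigma(1)}\ge b_1>c_{\sigma(2)}\ge b_2>\cdots>c_{\sigma(n)}\ge b_n
\end{equation}
for some permutation $\sigma$. This permutation is then unique, and we call it $\sigma_I$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 3.4]{WEKS}}]\label{thm.rule}
Let $\lambda,\mu\in\Par$. If there is exactly one good set $I$, then $\pet_k(\lambda,\mu)=(-1)^{|I|}\sgn\sigma_I$. Otherwise, $\pet_k(\lambda,\mu)=0$.
\end{theorem}

\begin{example}
Take $\lambda=(3,2,1)$, $\mu=(1,1)$ and $n=3$, so that $a=(5,3,1)$ and $b=(3,2,0)$. A good set must put one $c_i$ in each of $\{3,4,\ldots\}$, $\{2\}$ and $\{0,1\}$.

For $k=3$, only $I=\{1\}$ is good. It gives $c=(2,3,1)$, so $\sigma_I$ is a transposition and $\pet_3(\lambda,\mu)=1$. For $k=4$ there is no good set, and for $k=1$ there are four. Hence $\pet_4(\lambda,\mu)=\pet_1(\lambda,\mu)=0$.
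\end{example}

For $\mu=\varnothing$ there is also a closed formula, \cite[Theorem 2.15]{Gri}.

\begin{theorem}\label{thm.closed}
Let $\lambda\in\Par$. For $1\le j\le k-1$, put $\beta_j=\lambda^t_j-j$, and let $\gamma_j\in\{1,\ldots,k\}$ be congruent to $\beta_j$ modulo $k$. If $\lambda_1\ge k$, or if two of the $\gamma_j$ coincide, then $\pet_k(\lambda,\varnothing)=0$. Otherwise,
\[
\pet_k(\lambda,\varnothing)=(-1)^{g+\sum_{j<k}(\beta_j+\gamma_j)},
\]
where $g$ counts the pairs $i<j$ with $\gamma_i<\gamma_j$.
\end{theorem}

\section{Proofs}\label{sec.proofs}

\subsection{Proof of Theorem \ref{thm.main} (a)}\label{sub.a}

\begin{proof}
The only monomial with strictly decreasing exponents in $\det(x_i^{\nu_j+n-j})$ is the diagonal term. So, by \eqref{eq.alt}, the coefficient of $s_\lambda$ in a symmetric power series $f$ is the coefficient of $x_1^{a_1}\cdots x_n^{a_n}$ in $\Delta\cdot f(x_1,\ldots,x_n)$. For $f=G(k)s_\mu$, this product is
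\[
F(x_1)\cdots F(x_n)\det\bigl(x_i^{b_j}\bigr)=\det\bigl(x_i^{b_j}F(x_i)\bigr).
\]
Row $i$ involves no variable but $x_i$, so the coefficient can be extracted row by row. The coefficient of $x_i^{a_i}$ in $x_i^{b_j}F(x_i)$ is $[0\le a_i-b_j<k]$. Hence the coefficient of $s_\lambda$ in $G(k)s_\mu$ is $\det P$, whichever $n$ was chosen. The formula for $G(k,m)s_\mu$ is the component of degree $m+|\mu|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main} (b)}\label{sub.b}

\begin{proof}
For $c\in\mathbb Z$, let $u(c)$ be the row vector $([b_1\le c],\ldots,[b_n\le c])$. It has the form $(0,\ldots,0,1,\ldots,1)$. Thus it is either zero or a row of the matrix $U=([i\le j])_{1\le i,j\le n}$, whose determinant is $1$.

The $i$-th row of $P$ is $P_i=u(a_i)-u(a_i-k)$. By multilinearity,
\begin{equation}\label{eq.expand}
\det P=\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{|I|}\det Q_I,
\end{equation}
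where the $i$-th row of $Q_I$ is $u(a_i-k[i\in I])=u(a_i)-[i\in I]P_i$. If $\det Q_I\ne0$, then the rows of $Q_I$ are nonzero and distinct, so they are the rows of $U$ in some order, and $\det Q_I=\pm1$. We are therefore done if \eqref{eq.expand} has at most one nonzero term.

Suppose that two sets $I\ne J$ give nonzero terms. Then $Q_I$ and $Q_J$ have the same rows up to order. Adding up the rows of each, we get
\[
\sum_{i=1}^n u(a_i)-\sum_{i\in I}P_i=\sum_{i=1}^n u(a_i)-\sum_{i\in J}P_i .
\]
So $\sum_{i\in I}P_i=\sum_{i\in J}P_i$. The rows of $P$ are thus linearly dependent, and $\det P=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.rule}}\label{sub.rule}

\begin{proof}
The vector $u(c)$ is the $j$-th row of $U$ exactly when $b_{j-1}>c\ge b_j$, where $b_0=\infty$. So \eqref{eq.good} says that row $\sigma(j)$ of $Q_I$ is row $j$ of $U$ for every $j$. The nonzero terms of \eqref{eq.expand} are therefore the numbers $(-1)^{|I|}\sgn\sigma_I$ for the good sets $I$. We have just seen that $\det P=0$ if there are two or more of them.
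\end{proof}

\subsection{Proof of Theorem \ref{thm.closed}}

\begin{proof}
If $\lambda_1\ge k$, the first row of $P$ is zero. Assume that $\lambda_1<k$, and choose $n\equiv1\pmod{2k}$. By \cite[Chapter I, (1.7)]{Mac}, the complement of $\{a_1,\ldots,a_n\}$ in $\{0,\ldots,n+k-2\}$ consists of the numbers $d_1<\cdots<d_{k-1}$ given by $d_j=n-1-\beta_j$. Let $M$ be the square matrix whose columns express the polynomials
\[
t^{d_1},\ \ldots,\ t^{d_{k-1}},\ F,\ tF,\ \ldots,\ t^{n-1}F
\]
in the basis $1,t,\ldots,t^{n+k-2}$. We compute $\det M$ in two ways.

First, expand along the first $k-1$ columns. The complementary submatrix is $P$ with both its rows and its columns reversed. Since $n$ is odd, $d_j\equiv\beta_j\pmod2$, and so
\begin{equation}\label{eq.M}
\det M=(-1)^{\sum_{j<k}(d_j+1-j)}\det P=(-1)^{\binom{k-1}{2}+\sum_{j<k}\beta_j}\det P.
\end{equation}

Second, $d_j\equiv k-\gamma_j\pmod k$. Hence $t^{d_j}-t^{k-\gamma_j}$ is a multiple of $F$ of degree at most $n+k-2$, that is, a combination of the last $n$ columns. We may therefore replace each $t^{d_j}$ by $t^{k-\gamma_j}$. Now the first $k$ polynomials have degree less than $k$, and the others are monic of degrees $k,\ldots,n+k-2$. So $\det M$ is the determinant of
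\[
t^{k-\gamma_1},\ \ldots,\ t^{k-\gamma_{k-1}},\ F
\]
in the basis $1,t,\ldots,t^{k-1}$. It vanishes if two of the $\gamma_j$ coincide. Otherwise, let $\gamma_k$ be the remaining element of $\{1,\ldots,k\}$. Subtracting the other columns from $F$ leaves $t^{k-\gamma_k}$, and we obtain a permutation matrix whose number of inversions is
\[
g+\gamma_k-1=g+\binom{k+1}{2}-1-\sum_{j<k}\gamma_j\equiv g+\binom{k-1}{2}+\sum_{j<k}\gamma_j\pmod 2.
\]
Comparison with \eqref{eq.M} gives the theorem.
\end{proof}

\section{Proof of the Liu--Polo identities}\label{sec.lp}

Liu and Polo \cite{LP} proved the following for prime $k$ and conjectured it in general. Grinberg \cite[Theorem 4.2]{Gri} settled the conjecture using Bernstein operators. We write $\trianglelefteq$ for the dominance order.

\begin{theorem}
Let $k>1$. Then:
\begin{align*}
\textbf{(a)}&& \sum_{\substack{\lambda\in\Par_k;\\ \lambda\trianglelefteq(k-1,1)}}m_\lambda&=\sum_{i=0}^{k-2}(-1)^i s_{(k-1-i,1^{i+1})},\\
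\textbf{(b)}&& \sum_{\substack{\lambda\in\Par_{2k-1};\\ \lambda\trianglelefteq(k-1,k-1,1)}}m_\lambda&=\sum_{i=0}^{k-2}(-1)^i s_{(k-1,k-1-i,1^{i+1})}.
\end{align*}
\end{theorem}

\begin{proof}
Each dominance condition is equivalent to $\lambda_1<k$. So the left hand sides are $G(k,k+r)$ for $r=0$ and $r=k-1$. We must find $\pet_k(\lambda,\varnothing)$ for $\lambda\in\Par_{k+r}$. We may assume that $\lambda_1<k$, since otherwise the first row of $P$ is zero. Take $n=2k$.

Since $b_j=n-j$, a set $I$ is good exactly when the $c_i$ consist of $0,\ldots,n-2$ and one more number, which is at least $n-1$. Summing the $c_i$ shows that this number is $n-1+k+r-k|I|$, so $|I|\le1$. If $I$ were empty, $\lambda$ would be $(k+r)$, contrary to $\lambda_1<k$. Good sets therefore correspond to the ways of obtaining $\{a_1,\ldots,a_n\}$ from
\[
C=\{n-1+r,\ n-2,\ n-3,\ \ldots,\ 0\}
\]
by adding $k$ to one element. That element is the only one in $C$ that is not an $a_i$, so there is at most one good set.

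The condition $\lambda_1<k$ means that the element is $n-j$ with $j\ge2$. The condition $n-j+k\notin C$ means that $j\le k+1$ and $j\ne k+1-r$. We now apply Theorem~\ref{thm.rule}.

\textbf{(a)} For $r=0$, the choices are $j=i+2$ with $0\le i\le k-2$. They give $\lambda=(k-1-i,1^{i+1})$ and $I=\{1\}$.

\textbf{(b)} For $r=k-1$, the choices are $j=i+3$ with $0\le i\le k-2$. They give $\lambda=(k-1,k-1-i,1^{i+1})$ and $I=\{2\}$.

In both cases, $(c_1,\ldots,c_n)$ is sorted by moving $n-j$ past $i+1$ entries. The coefficient is thus $-(-1)^{i+1}=(-1)^i$.
\end{proof}

\section{Final remarks}\label{sec.fin}

\subsection{Comparison with the earlier proofs}

The earlier proofs of Theorem~\ref{thm.main} \textbf{(b)} that we know for general $\mu$ use the theory of Petrie matrices or an analysis of ribbon tilings. The shortest, used in \cite{Gri}, rests on an elimination and an induction over the class of all Petrie matrices \cite{GW}. That induction is itself brief, but it gives the value of the determinant only recursively. To obtain the value directly, \cite[\S 3]{WEKS} attaches a graph to the matrix and classifies its good orientations by means of its tree and unicyclic components. It then treats trees by inductive row operations and the other graphs by a sign-reversing involution.

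Subsection~\ref{sub.b} obtains the bound and the value together, from one expansion and one sum of rows. It never has to describe the good sets or to pair off the terms that cancel. For the same reason it does not recover the finer enumerative results of \cite{WEKS}, such as the fact that the number of good sets is zero or a power of $2$.

\subsection{Other power series}

The argument does not depend on the rows of $P$ being intervals of ones. Let $k$ and $d$ be positive integers, and replace $F$ by the power series $(1-t^k)/(1-t^d)$. Subsection~\ref{sub.a} then yields the matrix with rows $u(a_i)-u(a_i-k)$, where now
\[
u(c)=\bigl([c-b_1\in d\mathbb N],\ldots,[c-b_n\in d\mathbb N]\bigr).
\]
If $u(c)$ has its first nonzero entry in position $j$, then $u(c)=u(b_j)$. Moreover, $u(b_1),\ldots,u(b_n)$ are the rows of a unitriangular matrix. With this matrix as $U$, Subsection~\ref{sub.b} applies unchanged. Hence all Schur coefficients of
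\[
s_\mu\prod_{i\ge1}\frac{1-x_i^k}{1-x_i^d}
\]
lie in $\{-1,0,1\}$.

\end{document}
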